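\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}

\title{An elementary counterexample to the exchange of\\
intersection and supremum in filtering theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Van Handel showed, by means of scenery reconstruction, that a Feller signal
with trivial tail $\sigma$-field and additive Gaussian observation noise can
violate the identity of $\sigma$-fields that underlies Kunita's ergodic theory
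of nonlinear filters. We give a short proof of this theorem from first
principles. The signal is a sequence of independent two-state chains that
evolve on widely separated time scales. The example has a compact state space,
needs only scalar observations, and works at every noise level.
\end{abstract}

\noindent\emph{AMS subject classifications:} 60G35, 60F20, 60J05, 37A50.\\
\emph{Keywords:} nonlinear filtering, tail $\sigma$-field, exchange of
intersection and supremum, unique ergodicity, separation of time scales.

\section{Introduction and main result}

A \emph{stationary hidden Markov model} is a stationary Markov chain
$(X_k,Y_k)_{k\in\ZZ}$ on a product $E\times F$ of Polish spaces that moves from
$(x',y')$ to $(x,y)$ according to a kernel of the form $P(x',dx)\,\Phi(x,dy)$.
One sees the observations $Y_k$ and wishes to estimate the hidden state $X_k$.
We write $\mu$ for the law of $X_0$, and set
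$\FF^X_{-\infty,n}=\sigma\{X_k:k\le n\}$ and
$\FF^Y_{-\infty,n}=\sigma\{Y_k:k\le n\}$.

\begin{defn}
The hidden process is \emph{purely nondeterministic} if every event in
$\bigcap_{n\le0}\FF^X_{-\infty,n}$ has probability zero or one. The observations
are \emph{nondegenerate} if $\Phi(x,dy)=g(x,y)\,\varphi(dy)$ for a
$\sigma$-finite measure $\varphi$ and a measurable function $g>0$. The kernel
$P$ is \emph{Feller} if $Pf$ is continuous for every bounded continuous $f$.
\end{defn}

The filter $\pi_n=\PP[X_n\in\,\cdot\,|Y_1,\ldots,Y_n]$ is a measure-valued
Markov chain. Kunita \cite{Kun71} asserted that it has only one invariant
measure with barycenter $\mu$ whenever the hidden process is purely
nondeterministic. His argument requires the identity
\begin{equation}\label{eq:exchg}
 \bigcap_{n\le0}\big(\FF^Y_{-\infty,0}\vee\FF^X_{-\infty,n}\big)
 =\FF^Y_{-\infty,0}\qquad\PP\text{-a.s.}
\end{equation}
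This would be a consequence of pure nondeterminism if the operations $\bigcap$
and $\vee$ could be interchanged. Baxendale, Chigansky and Liptser \cite{BCL04}
observed that this step is not justified.

\subsection{The noiseless example}\label{sec:parity}

Let $(\sigma_k)_{k\in\ZZ}$ be independent fair signs, and put
$X_k=(\sigma_{k-1},\sigma_k)$ and $Y_k=\sigma_{k-1}\sigma_k$. The observations
determine the signs only up to a global flip, and a single $\sigma_n$, however
remote, removes the ambiguity. Hence $\sigma_0$ is measurable with respect to the
left side of \eqref{eq:exchg} but is independent of the right side. Versions of
this example appear in Blackwell \cite{Bla57} and in \cite{BCL04,vH12}. The same
mechanism drives the example of Barlow and Perkins in \cite[p.~48]{Wil91}.

Noise destroys the example. Each product is then misread with a fixed positive
probability, and the sign cannot be carried over long distances.

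\subsection{Earlier work}

Van Handel \cite{vH09} proved \eqref{eq:exchg} for nondegenerate observations of
an absolutely regular hidden process, and conjectured that pure nondeterminism
could replace absolute regularity. He then disproved the conjecture in
\cite{vH12}, with a Feller kernel and small additive Gaussian noise in $\RR^3$.
His hidden process is built from a random walk in random scenery. Its tail is
trivial by a theorem of Meilijson \cite{Mei74}, and the noise is removed by the
scenery reconstruction theorem of Matzinger and Rolles \cite{MR03}. A time
reversal and a specially chosen Polish state space then provide the Feller
property.

Further positive results were obtained by Tong and van Handel \cite{TvH14}.
Rebeschini and van Handel \cite{RvH15} found a simple model in which a Peierls
argument shows that the filter is unstable. Its observations, however, are
infinite-dimensional and are not nondegenerate, so it does not give the theorem
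of \cite{vH12}.

\subsection{Main result}

We prove the following statement. The main theorem of \cite{vH12} follows by
taking $d=3$ and any one value of $\varepsilon$.

\begin{thm}\label{thm:main}
Let $d\ge1$, and let $E=\{-1,1\}^{\mathbb N}$ with the product topology. There
exist a purely nondeterministic stationary Markov chain $(X_k)_{k\in\ZZ}$ on $E$
with a Feller kernel, and a bounded continuous function $h:E\to\RR^d$, with the
following property. Let $(\gamma_k)_{k\in\ZZ}$ be i.i.d.\ standard Gaussian
vectors in $\RR^d$, independent of $X$, and let
\[
 Y_k=h(X_k)+\varepsilon\gamma_k .
\]
Then, for every $\varepsilon>0$, the pair $(X_k,Y_k)_{k\in\ZZ}$ is a stationary
hidden Markov model with nondegenerate observations for which \eqref{eq:exchg}
is false.
\end{thm}

The idea is to lay the example of section~\ref{sec:parity} along the coordinates
of the hidden state rather than along the time axis. The coordinates
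$X^1,X^2,\ldots$ are independent signs, each evolving far more slowly than the
one before, and we observe a weighted sum of the products $X^jX^{j+1}$. The
$j$th product stays constant long enough to be read from a time average, with an
error probability that is summable in $j$. So only finitely many products are
misread, and the observations determine $(X_0^j)_j$ up to finitely many errors
and a global flip. Any past state $X_n$ resolves the flip, because it agrees
with $X_0$ in all but finitely many coordinates. The tail is nevertheless
trivial, because each individual coordinate is eventually refreshed. The proof
uses only Kolmogorov's zero-one law, Chebyshev's inequality and the
Borel--Cantelli lemma.

\begin{rem}
The plan of using long memory to average out the noise, and so to return to the
noiseless example, is that of \cite{vH12}. Products of neighboring spins, with
their global flip symmetry, are the observations in \cite{RvH15}. A product of
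independent two-state chains, all with the same rate, is used in
\cite[Example 2.3]{TvH14} to illustrate the failure of total variation
convergence. What we add is the separation of time scales, which lets a running
average do the work of scenery reconstruction.
\end{rem}

We define the model in section~\ref{sec:construct} and prove the theorem in
section~\ref{sec:proof}. The appendix, which is not needed for the theorem,
checks directly that the filter has two distinct invariant measures.

\section{Construction}\label{sec:construct}

Put $p_j=10^{-j^2}$ for $j\ge1$. Take the following random variables, all
mutually independent.
\begin{itemize}
\item For $k\in\ZZ$ and $j\ge1$, a variable $\theta_k^j$ that equals $1$ or $-1$
with probability $p_j/2$ each, and equals $0$ with probability $1-p_j$.
\item For $k\in\ZZ$, a standard Gaussian vector $\gamma_k$ in $\RR^d$.
\end{itemize}
Define $X_k=(X_k^j)_{j\ge1}\in E$ by
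\[
 X_k^j=\text{the first nonzero term of the sequence }
 \theta_k^j,\ \theta_{k-1}^j,\ \theta_{k-2}^j,\ \ldots
\]
(on the null event that there is none, set $X_k^j=1$). In words, at each time
step the $j$th coordinate is replaced by a fresh fair sign with probability
$p_j$. Fix a unit vector $v\in\RR^d$ and a number $\varepsilon>0$, and define
\[
 h(x)=v\sum_{j\ge1}3^{-j}x^jx^{j+1},\qquad\quad
 Y_k=h(X_k)+\varepsilon\gamma_k .
\]
Theorem~\ref{thm:main} is contained in the following two assertions.

\begin{thm}\label{thm:model}
For every $\varepsilon>0$, the model above has these properties.
\begin{enumerate}
\item It is a stationary hidden Markov model with nondegenerate observations.
The hidden process is purely nondeterministic, $P$ is Feller, and $h$ is bounded
and continuous.
\item There is a random sign $U$ that is a.s.\ measurable with respect to the
left side of \eqref{eq:exchg}, but not with respect to the right side.
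\end{enumerate}
\end{thm}

\section{Proof of Theorem \ref{thm:model}}\label{sec:proof}

\subsection{First part}

The vectors $\theta_k=(\theta_k^j)_{j\ge1}$ are i.i.d., and $X_k$ is a fixed
function of $(\theta_k,\theta_{k-1},\ldots)$. Thus $(X_k,Y_k)_{k\in\ZZ}$ is
stationary, and $\FF^X_{-\infty,n}\subseteq\sigma\{\theta_k:k\le n\}$. Pure
nondeterminism follows from Kolmogorov's zero-one law.

We have $X_k=\psi(X_{k-1},\theta_k)$, where $\psi(x,t)$ is obtained from $x$ by
replacing $x^j$ with $t^j$ whenever $t^j\ne0$. Since $(\theta_k,\gamma_k)$ is
independent of $(X_l,Y_l)_{l<k}$, we have a hidden Markov model with
\[
 Pf(x)=\EE[f(\psi(x,\theta_0))],\qquad\quad
 \Phi(x,\,\cdot\,)=N(h(x),\varepsilon^2I).
\]
The map $x\mapsto\psi(x,t)$ is continuous, so $P$ is Feller by bounded
convergence. The Gaussian density is positive, so the observations are
nondegenerate. The series defining $h$ converges uniformly, so $h$ is bounded
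and continuous.

\subsection{Second part}

Let $k\le l$. If $\theta^j_{k+1}=\cdots=\theta^j_l=0$, then
$X_k^j=\cdots=X_l^j$. Conditionally on the complementary event, $X_l^j$ is a
fair sign independent of $X_k^j$. Therefore
\begin{equation}\label{eq:slow}
 \PP[X_k^j,\ldots,X_l^j\text{ are not all equal}]\le(l-k)\,p_j
\end{equation}
and $\EE[X_k^jX_l^j]=(1-p_j)^{l-k}$. Write $\eta_k^j=X_k^jX_k^{j+1}$. As
different coordinates are independent,
\begin{equation}\label{eq:fast}
 \EE[\eta_k^j\eta_l^j]=(1-p_j)^{l-k}(1-p_{j+1})^{l-k}\le(1-p_j)^{l-k}.
\end{equation}

To read $\eta_0^j$, we average over a window that is short for coordinate $j$
and long for all earlier coordinates. Its length is $m_j=10^{j^2-j}$, so that
\begin{equation}\label{eq:scales}
 m_jp_j=10^{-j},\qquad m_j\ge10^{j-1},\qquad
 m_jp_i\ge10^{j-1}\quad\text{for }i<j.
\end{equation}
For a sequence $z=(z_k)_{k\in\ZZ}$, let $A_jz=m_j^{-1}\sum_{-m_j<k\le0}z_k$.
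Define the $\FF^Y_{-\infty,0}$-measurable signs
\[
 S_j=\operatorname{sign}\,\langle v,A_jY\rangle
 \qquad(\text{with }\operatorname{sign}0=1).
\]

\begin{lem}\label{lem:read}
Almost surely, $S_j=\eta_0^j$ for all but finitely many $j$.
\end{lem}

\begin{proof}
Split the average as
\[
 \langle v,A_jY\rangle=3^{-j}A_j\eta^j+\sum_{i>j}3^{-i}A_j\eta^i+R_j,
 \qquad
 R_j=\sum_{i<j}3^{-i}A_j\eta^i+\varepsilon\langle v,A_j\gamma\rangle .
\]
The sum over $i>j$ is at most $3^{-j}/2$ in absolute value. Hence
$S_j=\eta_0^j$ as soon as $A_j\eta^j=\eta_0^j$ and $|R_j|<3^{-j}/2$.

The first condition holds if $X^j$ and $X^{j+1}$ are constant on the window. By
\eqref{eq:slow} and \eqref{eq:scales},
\[
 \PP[A_j\eta^j\ne\eta_0^j]\le m_j(p_j+p_{j+1})\le2\cdot10^{-j}.
\]
For the second condition, \eqref{eq:fast} and \eqref{eq:scales} give, for $i<j$,
\[
 \EE[(A_j\eta^i)^2]\le\frac1{m_j}\sum_{r\in\ZZ}(1-p_i)^{|r|}
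 \le\frac{2}{m_jp_i}\le2\cdot10^{1-j},
\]
while $\EE[\langle v,A_j\gamma\rangle^2]=1/m_j\le10^{1-j}$. As
$\sum_i3^{-i}=1/2$, the triangle inequality in $L^2$ yields
$\EE[R_j^2]\le(1+\varepsilon)^2\,10^{1-j}$. By Chebyshev's inequality,
\[
 \PP[\,|R_j|\ge3^{-j}/2\,]\le40\,(1+\varepsilon)^2\,(9/10)^j .
\]
Both probabilities are summable in $j$, and the Borel--Cantelli lemma applies.
\end{proof}

Now consider the signs
\[
 U_j=S_1\cdots S_{j-1}\,X_0^j,\qquad j\ge1.
\]
Since $U_jU_{j+1}=S_j\eta_0^j$, Lemma~\ref{lem:read} says that the sequence
$(U_j)$ is a.s.\ eventually constant. Let $U\in\{-1,1\}$ be its limit. The next
two lemmas finish the proof.

\begin{lem}\label{lem:left}
$U$ is a.s.\ equal to a
$\bigcap_{n\le0}(\FF^Y_{-\infty,0}\vee\FF^X_{-\infty,n})$-measurable random
variable.
\end{lem}

\begin{proof}
For each $n\le0$, \eqref{eq:slow} gives
$\sum_j\PP[X_n^j\ne X_0^j]\le|n|\sum_jp_j<\infty$. So a.s.\ $X_n^j=X_0^j$ for
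all large $j$, and
\[
 U=V_n:=\liminf_{j\to\infty}S_1\cdots S_{j-1}\,X_n^j\qquad\text{a.s.}
\]
Thus $U=\liminf_{n\to-\infty}V_n$ a.s., and this last variable is
$\FF^Y_{-\infty,0}\vee\FF^X_{-\infty,n}$-measurable for every $n$.
\end{proof}

\begin{lem}\label{lem:right}
$U$ is not a.s.\ equal to any $\FF^Y_{-\infty,0}$-measurable random variable.
\end{lem}

\begin{proof}
Changing the sign of every $\theta_k^j$ preserves the law of $(\theta,\gamma)$
and a.s.\ turns $X$ into $-X$. Since $h(-x)=h(x)$, it leaves $Y$ and all $S_j$
unchanged, so it turns $U$ into $-U$. Hence $(U,Y)$ and $(-U,Y)$ have the same
law, and $\EE[U|\FF^Y_{-\infty,0}]=0$ a.s. But $|U|=1$.
\end{proof}

This proves Theorem~\ref{thm:model}, and with it Theorem~\ref{thm:main}.

\begin{rem}
The law $P^n(x,\,\cdot\,)$ is carried by the countable set of sequences that
differ from $x$ in finitely many places, whereas $\mu$ is the uniform measure on
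$E$ and has no atoms. So the hidden process is not absolutely regular, in
agreement with \cite{vH09}. On the other hand, every coordinate is eventually
refreshed, so $P^n(x,\,\cdot\,)\to\mu$ weakly for every $x$. In particular,
$\mu$ is the only $P$-invariant probability measure.
\end{rem}

\appendix

\section{Nonuniqueness of the invariant measure of the filter}

By \cite[Theorem 1.1]{vH12}, when the observations have a density, the failure
of \eqref{eq:exchg} implies that the filter is not uniquely ergodic. In our
model this can be seen directly, by comparing Kunita's two filters
\[
 \pi_n=\PP[X_n\in\,\cdot\,|Y_1,\ldots,Y_n],\qquad
 \pi_n'=\PP[X_n\in\,\cdot\,|X_0,Y_1,\ldots,Y_n].
\]
Let $g(x,\,\cdot\,)$ be the density of $N(h(x),\varepsilon^2I)$, and give the
space $\mathcal P(E)$ of probability measures on $E$ the weak topology, in which
it is compact and metrizable. By the Bayes formula, $(\pi_n)$ and $(\pi_n')$ are
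both Markov chains on $\mathcal P(E)$ with the kernel
$\mathsf\Pi G(\nu)=\int G(\nu_y)\,q(\nu,y)\,dy$, where
\[
 q(\nu,y)=\int g(x,y)\,\nu P(dx),\qquad
 \nu_y(dx)=\frac{g(x,y)\,\nu P(dx)}{q(\nu,y)}.
\]

\begin{cor}
For every $\varepsilon>0$, the kernel $\mathsf\Pi$ has at least two invariant
probability measures with barycenter $\mu$.
\end{cor}

\begin{proof}
Since $P$ is Feller and $g(\,\cdot\,,y)$ is positive and continuous, $q(\nu,y)$
and $\nu_y$ are continuous in $\nu$. Also $q(\nu,y)\le\sup_xg(x,y)$, which is
integrable in $y$ because $h$ is bounded. So $\mathsf\Pi$ is Feller. By the
Krylov--Bogolyubov argument, the Ces\`aro averages of the laws of $\pi_n$ have a
$\mathsf\Pi$-invariant limit point $\mathsf m$, and those of $\pi_n'$ have a
$\mathsf\Pi$-invariant limit point $\mathsf m'$. Both have barycenter $\mu$, as
$\EE[\pi_n]=\EE[\pi_n']=\mu$.

Choose $j$ with $\PP[U_j\ne U]\le1/4$, and consider the continuous function
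$G(\nu)=|\int x^j\,\nu(dx)|$. The symmetry used in Lemma~\ref{lem:right} gives
$G(\pi_n)=0$ a.s. On the other hand, by stationarity and the Markov property,
\[
 \EE[G(\pi_n')]
 =\EE\big|\EE[X_0^j\,|\,\FF^Y_{-\infty,0}\vee\FF^X_{-\infty,-n}]\big| .
\]
By Lemma~\ref{lem:left}, the sign $US_1\cdots S_{j-1}$ is a.s.\ measurable with
respect to the conditioning $\sigma$-field. Hence, for every $n$,
\[
 \EE[G(\pi_n')]\ge\EE[US_1\cdots S_{j-1}X_0^j]=\EE[UU_j]\ge1/2 .
\]
It follows that $\int G\,d\mathsf m=0$ and $\int G\,d\mathsf m'\ge1/2$.
\end{proof}

\end{document}
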